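\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\overline{\mathbb E}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Extensive chaos in a weakly damped stochastic Lorenz-96 model:\\
a mutual information approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Lorenz-96 model on a ring of $N$ sites, with damping $\eps$ and thermal noise. Assume that the directions along which the noise acts depend on the state, as weakly as one wishes. This assumption leaves the law of each trajectory unchanged. It is shown that, below a damping threshold independent of $N$, the sum of the positive Lyapunov exponents exceeds any prescribed multiple of $\eps N$. Consequently, a number of exponents proportional to $N$ are positive, and the Lyapunov dimension is an arbitrarily large fraction of $N$. For exactly additive noise, a finite-time version of this result is obtained. The proof bounds the information that a Gaussian cotangent vector carries about the trajectory by a log-determinant, and shows that the shear between energy levels consumes a part of this information at every length scale.
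\end{abstract}

\section{Introduction and problem statement}

Ruelle \cite{rue} proposed that chaos in a large homogeneous system is \emph{extensive}: the sum of the positive Lyapunov exponents and the dimension of the attractor should be proportional to the volume. A standard test case is the model of Lorenz \cite{lor}, in which $N$ variables on the ring $\ZZ_N$ interact through the vector field
\[
F_j(x)=(x_{j+1}-x_{j-2})\,x_{j-1},\qquad j\in\ZZ_N .
\]
For this model, extensivity is well documented numerically \cite{kp,gl}. The first proof of chaos is due to Bedrossian, Blumenthal and Punshon-Smith \cite{bbps}. It covers the weakly damped, randomly forced equation
\begin{equation}\label{additive}
dX=(F(X)-\eps X)\,dt+\sqrt{2\eps}\,dW ,
\end{equation}
and shows that for each fixed $N\ge7$ the top exponent satisfies $\lambda_1/\eps\to\infty$ as $\eps\to0$. The argument is by compactness. It produces one positive exponent, below a damping threshold whose dependence on $N$ is unknown. In particular, it gives no value of $\eps$ at which arbitrarily long rings are chaotic.

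In this paper, we address the problem of proving extensive chaos at a damping independent of $N$. We solve it for a family of stochastic flows, indexed by $\delta>0$, all of whose trajectories have the law of \eqref{additive}. The parameter $\delta$ measures how fast the noise directions vary with the state, and it can be arbitrarily small. At $\delta=0$, which is \eqref{additive} itself, we prove an extensive lower bound for the amplification over one damping time. We do not prove the corresponding bound on the Lyapunov exponents at $\delta=0$, and that case remains open.

To describe the method, write $A(x)=DF(x)$. We attach to the trajectory a Gaussian solution $\Xi$ of the adjoint linearized equation, conditioned to be small at both ends of a long time interval. The mutual information between $\Xi$ and the trajectory is bounded by a log-determinant, whose growth rate is the sum of the positive exponents up to $O(\eps N)$. If this sum is $O(\eps N)$, the joint law of $(X,\Xi)$ has bounded Fisher information per site.

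On the other hand, the homogeneity relation
\begin{equation}\label{euler}
A(x)x=2F(x)
\end{equation}
creates a shear between energy levels. On a window of $L$ sites, this shear can act for a time $L/\sqrt{\log L}$ before the boundary is felt. We shall see that it costs a Fisher information of order $1/\log L$ per site. The costs of different dyadic scales add up, and their sum diverges. The divergence is specific to one space dimension, and is of the kind met in the Mermin--Wagner theorem \cite{mw}.

In the literature, entropy formulas for Lyapunov exponents go back to Furstenberg \cite{fur} and, for stochastic flows, to Baxendale \cite{bax}. The use of Fisher information, and of \eqref{euler} as the obstruction to its boundedness, are ideas of \cite{bbps}. They were applied to Galerkin--Navier--Stokes equations in \cite{bps}. Liu, Liu and Zhang \cite{llz} recently gave explicit bounds for volume-preserving flows, Kalgi and Punshon-Smith \cite{kps} found the exact asymptotics for a single triad, and randomly split fluid models were treated in \cite{amm}. These works concern the top exponent in a fixed dimension. We know of no earlier bound for the Lorenz-96 diffusion that is uniform in $N$.

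Our tools are also drawn from earlier work. The link between unstable exponents and information rates is familiar in filtering theory (see \emph{e.g.}\ \cite{wlh}). The passage from entropy to Fisher information by time reversal is F\"ollmer's \cite{fol}. Propagation bounds with logarithmic corrections go back to \cite{mppt,bcdm}. Our noise is modelled on homogeneous Brownian flows \cite{bh}, and its role recalls the regularization of determinants by small Gaussian matrices \cite{sni}.

The model and the results are stated in Section~\ref{results}. The process $\Xi$ is studied in Section~\ref{aux}. Section~\ref{core} contains the main estimate, from which the results are deduced in Section~\ref{proofs}. A locality lemma is proven in the appendix.

\section{Assumptions and the results}\label{results}

Given independent standard Brownian motions $B_{jk},B'_{jk}$, where $j,k\in\ZZ_N$, we consider the It\^o equation
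\begin{equation}\label{model}
dX_j=(F_j(X)-\eps X_j)\,dt+\sqrt{2\eps}\sum_{k}\sqrt{p_{j-k}}\,
\bigl(\cos(\delta X_k)\,dB_{jk}+\sin(\delta X_k)\,dB'_{jk}\bigr).
\end{equation}
We write $|k|$ for the distance from $k$ to $0$ on the ring, and we make the following assumptions.
\begin{enumerate}
\item $N\ge5$, $0<\eps\le1$ and $0\le\delta\le1$.
\item The weights $p_k$ are proportional to $e^{-|k|/R}$ and sum to one, where $R\in[10,\infty]$.
\item $X(0)$ is a standard Gaussian vector, independent of the Brownian motions.
\end{enumerate}

Let us explain these choices. By L\'evy's characterization, the processes defined by
\begin{align*}
dW_j&=\sum_k\sqrt{p_{j-k}}\bigl(\cos(\delta X_k)\,dB_{jk}+\sin(\delta X_k)\,dB'_{jk}\bigr),\\
dG_{jk}&=-\sin(\delta X_k)\,dB_{jk}+\cos(\delta X_k)\,dB'_{jk}
\end{align*}
are independent standard Brownian motions. Hence $X$ solves \eqref{additive} for every $\delta$, and it is independent of $G$. Since $\langle x,F(x)\rangle=0$ and $\operatorname{div}F=0$, this elliptic diffusion does not explode, and it is stationary and ergodic. The parameters $\delta$ and $R$ only affect the relative motion of different trajectories. The derivative of the flow solves
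\begin{equation}\label{lin}
dM=(A(X)-\eps I)M\,dt+\sigma\,d\Gamma\,M,\quad M(0)=I,\qquad
\sigma=\delta\sqrt{2\eps},\quad \Gamma_{jk}=\sqrt{p_{j-k}}\,G_{jk}.
\end{equation}
For a fixed finite $R$, the model has short-range interactions as $N\to\infty$.

Let $s_1\ge\dots\ge s_N$ denote singular values. It\^o's formula shows that $\sup_{t\le1}\log^+\|M(t)^{\pm1}\|$ is integrable. By the subadditive ergodic theorem, the Lyapunov exponents
\[
\lambda_i=\lim_{t\to\infty}t^{-1}\log s_i(M(t))
\]
exist almost surely and in $L^1$, and they are deterministic. Our main result is the following.

\begin{theorem}\label{main}
For every $\delta\in(0,1]$ and $K>0$, there exist $\eps_0>0$ and $R_0<\infty$ such that
\[
\sum_{i=1}^N\lambda_i^+\ \ge\ K\eps N
\qquad\text{for all } \eps\le\eps_0,\ R\in[R_0,\infty],\ N\ge5 .
\]
\end{theorem}

The Lyapunov (or Kaplan--Yorke) dimension is the largest zero of the piecewise linear interpolation of $k\mapsto\lambda_1+\dots+\lambda_k$ on $[0,N]$.

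\begin{corollary}\label{cor}
In the setting of Theorem~\ref{main}, we have $\lambda_1\ge K\eps$, at least $K^2\eps^2N/4$ exponents are positive, and the Lyapunov dimension is at least $KN/(K+2)$.
\end{corollary}

We now turn to $\delta=0$. Write $M(s,T)=M(T)M(s)^{-1}$ and set
\[
\cC=M(T)M(T)^\top+2\eps\int_0^TM(s,T)M(s,T)^\top ds,\qquad T=1/\eps .
\]
Given the trajectory, $\cC$ is the covariance at time $T$ of the linear response to independent thermal perturbations of the initial condition and of the force. If $F$ were zero, we would have $\cC=I$.

\begin{theorem}\label{finite}
Let $\delta=0$. For every $K>0$ there exists $\eps_0>0$ such that
\[
\EE\log\det(I+\cC)\ge KN\qquad\text{for all }\eps\le\eps_0,\ N\ge5 .
\]
\end{theorem}

We close this section with two remarks. First, the chaos in Theorem~\ref{main} is produced by the nonlinearity. If $F$ is removed from \eqref{model}, then $\lambda_1\le-(1-\delta^2)\eps$, by \eqref{upper} below. Second, the hypothesis $\delta>0$ is used only through Lemma~\ref{hardy}, which compares the sizes of a cotangent vector at distant sites. In Theorem~\ref{finite}, the finite horizon provides a substitute for this comparison.

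\section{A conditioned Gaussian solution of the adjoint equation}\label{aux}

\subsection{Definitions and symmetries}

Put $\beta=\eps\delta^2p_0\le\eps$ and $U(t)=e^{-(\eps+\beta)t}(M(t)^{-1})^\top$. Since $(d\Gamma)^2=p_0I\,dt$, the Stratonovich and It\^o equations for $U$ are
\begin{equation}\label{U}
dU=-A(X)^\top U\,dt-\sigma\circ d\Gamma^\top U
=(\beta I-A(X)^\top)U\,dt-\sigma\,d\Gamma^\top U .
\end{equation}
In particular $\log\det U(t)=-\sigma\tr\Gamma(t)$, so that
\begin{equation}\label{sum}
\sum_i(\lambda_i+\eps+\beta)=0 .
\end{equation}
Fix $T\ge1/\eps$ and $\kappa\in\{0,1\}$, and define
\[
\Pi=I+U(T)^\top U(T)+\frac{\kappa}{T}\int_0^TU(s)^\top U(s)\,ds,
\qquad \cI=\frac12\,\EE\log\det\Pi<\infty .
\]
Conditionally on $(X,G)$, let $\Xi(0)$ be centered Gaussian with covariance $\Pi^{-1}$, and let $\Xi(s)=U(s)\Xi(0)$. We denote by $\bE$ the expectation followed by the average over $s\in[0,T]$, and by $\nu$ the time-averaged law of $(X(s),\Xi(s))$.

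The following functions of $(x,\xi)\in\RR^{2N}$ will be used throughout:
\begin{gather}
z_j=(A(x)^\top\xi)_j=\xi_{j+1}(x_{j+2}-x_{j-1})+\xi_{j-1}x_{j-2}-\xi_{j+2}x_{j+1},\label{z}\\
v_j=\Bigl(\sum_kp_{k-j}\xi_k^2\Bigr)^{1/2},\qquad
\rho_j=\kappa+\sum_kp_{k-j}|\xi_k|,\qquad
r_j=(\xi_j^2+\xi_{j+1}^2+\xi_{j+2}^2)^{1/2}.\nonumber
\end{gather}
Since $N\ge5$, the function $z_j$ does not depend on $x_j$, and its coefficient of $x_{j+2}$ is $\xi_{j+1}$. The inequality $p_{k+j}\le e^{|j|/R}p_k$ gives
\begin{equation}\label{slow}
v_j\le e^{|j-k|/2R}v_k,\qquad \rho_j\le e^{|j-k|/R}\rho_k .
\end{equation}
Moreover,
\begin{equation}\label{weights}
\sum_kp_ke^{|k|/2R}\le3,\qquad\sum_kp_ke^{-a|k|/2R}\ge3^{-a}\quad(a>0).
\end{equation}
The first bound holds because halving $k$ and rounding towards zero is at most three-to-one. The second follows from the first by Jensen's inequality.

\begin{lemma}\label{sym}
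The law of $(X,\Xi)$ is invariant under rotations of the ring and under the reversal
\[
(X(s),\Xi(s))_{s\le T}\mapsto(-X(T-s),\Xi(T-s))_{s\le T}.
\]
In particular, $\nu$ is invariant under $(x,\xi)\mapsto(-x,\xi)$.
\end{lemma}

\begin{proof}
Rotation invariance is clear. The generator of $X$ is $F\cdot\nabla+\eps(\Delta-x\cdot\nabla)$, and its adjoint for the Gaussian measure is obtained by changing the sign of $F$. This adjoint generates the time-reversed process. (To justify this, one may multiply $F$ by a radial cutoff, which preserves the two conservation laws, and then remove the cutoff.) As $F$ is even, $-X(T-\cdot)$ has the law of $X$.

The process $G(T-\cdot)-G(T)$ is a Brownian motion independent of $X$. Since $A$ is odd, the Stratonovich equation \eqref{U} driven by the reversed pair has the solution $U(T-s)U(T)^{-1}$. Finally, given $(X,G)$, the path $\Xi$ is the centered Gaussian element of the solution space associated with the quadratic form
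\[
|\Xi(0)|^2+|\Xi(T)|^2+\frac\kappa T\int_0^T|\Xi(s)|^2ds,
\]
and this form is invariant under reversal.
\end{proof}

\subsection{From mutual information to Fisher information}

We shall use the following theorem of F\"ollmer \cite{fol} (see also \cite[Th.~2]{leh}), applied conditionally on $Y$. Suppose that the law of a pair $(Y,\omega)$, where $\omega$ is a continuous vector-valued path on $[0,T]$, has finite relative entropy $D$ with respect to the product of the law of $Y$ and the Wiener measure. Then, in the filtration generated by $Y$ and $\omega$, there is an adapted process $a$ such that $\omega-\int_0^\cdot a\,ds$ is a Brownian motion and $\EE\int_0^T|a|^2ds=2D$.

\begin{lemma}\label{drift}
In a suitable filtration, there are a standard Brownian motion $(\widetilde W,\widetilde Z)$ in $\RR^{2N}$ and adapted processes $u,w$ such that
\begin{align*}
dX_j&=(F_j(X)-\eps X_j)\,ds+\sqrt{2\eps}\,(u_j\,ds+d\widetilde W_j),\\
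d\Xi_j&=(-z_j+\beta\Xi_j)\,ds+\sigma v_j\,(w_j\,ds+d\widetilde Z_j),
\end{align*}
and $\bE(u_j^2+w_j^2)\le2\cI/(NT)$ for every $j$.
\end{lemma}

\begin{proof}
Take $Y=(X(0),\Xi(0))$ and $\omega=(W,G)$. Since $X(0)$ is independent of $\omega$, the entropy $D$ is the conditional mutual information $I(\Xi(0);\omega\,|\,X(0))$, which is at most $I(\Xi(0);X(0),\omega)$. We bound the latter by the mean relative entropy of the conditional law of $\Xi(0)$ with respect to the standard Gaussian law. As $\Pi\ge I$, this gives
\[
D\le\tfrac12\EE\bigl(\tr\Pi^{-1}-N+\log\det\Pi\bigr)\le\cI .
\]
Let $u$ and $\Upsilon$ be the F\"ollmer drifts of $W$ and $G$. The equations \eqref{additive} and \eqref{U} hold under the product law, and they are preserved by an absolutely continuous change of measure. The noise term in $d\Xi_j$ is $-\sigma\sum_k\sqrt{p_{k-j}}\,\Xi_k\,dG_{kj}$, and different $j$ involve different columns of $G$. This yields the stated equations, with
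\[
w_j=-v_j^{-1}\sum_k\sqrt{p_{k-j}}\,\Xi_k\Upsilon_{kj},\qquad w_j^2\le\sum_k\Upsilon_{kj}^2 .
\]
The drifts are determined by the law of $(Y,\omega)$. By rotation invariance, the energy is therefore shared equally among the sites.
\end{proof}

\begin{lemma}\label{score}
Assume that $\cI\le H\eps NT$. There are functions $\eta_j\in L^2(\nu)$, which are rotations of one another, such that $\|\eta_j\|_2\le1+2\sqrt H$ and the following hold.
\begin{itemize}
\item[i)] $\int\partial_{x_j}g\,d\nu=\int g\,\eta_j\,d\nu$ for every bounded measurable $g$ that is $C^1$ in $x_j$ with a $\nu$-integrable derivative.
\item[ii)] $\nu(|x_j-f|<c)\le c\,\|\eta_j\|_2$ for every $c>0$ and every measurable $f$ that does not depend on $x_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g\in C_c^\infty(\RR^{2N})$ and $g^*(x,\xi)=g(-x,\xi)$. The right-endpoint Riemann sums of $g(X,\Xi)$ against $X_j$ converge in probability to
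\[
\int_0^Tg\,dX_j+2\eps\int_0^T\partial_{x_j}g\,ds .
\]
They are also the left-endpoint sums of $g^*$ for the reversed process. By Lemma~\ref{sym}, their limit has the law of $\int_0^Tg^*dX_j$. Taking expectations, we get
\[
\bE\,g\,(F_j-\eps X_j+\sqrt{2\eps}\,u_j)+2\eps\,\bE\,\partial_{x_j}g
=\bE\,g^*(F_j-\eps X_j+\sqrt{2\eps}\,u_j).
\]
The symmetry of $\nu$ gives $\bE g^*F_j=\bE gF_j$ and $\bE g^*X_j=-\bE gX_j$. Hence
\[
\bE\,\partial_{x_j}g=\bE\,gX_j+(2\eps)^{-1/2}\,\bE\,(g^*-g)u_j .
\]
Since $\bE u_j^2\le2H\eps$, the right hand side is bounded by $(1+2\sqrt H)\|g\|_{L^2(\nu)}$. The Riesz representation theorem provides a unique $\eta_j$ satisfying \emph{i)} for $g\in C_c^\infty$.

We now disintegrate $\nu$ along $x_j$, using a countable family of product test functions. Almost every conditional law has a density $\phi\in W^{1,1}(\RR)$ with $\phi'=-\eta_j\phi$. Integration by parts on the line gives \emph{i)}, and the bound $\sup\phi\le\frac12\int|\phi'|$ gives \emph{ii)}.
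\end{proof}

The next lemma is a form of the three-dimensional Hardy inequality.

\begin{lemma}\label{hardy}
If $\delta>0$, then $\displaystyle\int\frac{v_0^2}{r_0^2}\,d\nu\le\frac{64\,\cI}{\delta^2\eps NT}$.
\end{lemma}

\begin{proof}
For $\gamma>0$, let $a_j=\gamma+\mathbf 1_{j\in\{0,1,2\}}$ and $Q(\xi)=\sum_ja_j\xi_j^2$. By Lemma~\ref{drift}, the drift of $\log Q(\Xi)$ is
\[
-\frac2Q\sum_ja_j\Xi_jz_j+2\beta+\frac{2\sigma}Q\sum_ja_j\Xi_jv_jw_j
+\frac{\sigma^2}{Q}\sum_jv_j^2\Bigl(a_j-\frac{2a_j^2\Xi_j^2}{Q}\Bigr).
\]
All these terms are integrable, and the martingale part has bounded integrands. The increment of $\log Q$ over $[0,T]$ is symmetric by Lemma~\ref{sym}, so the drift has zero $\bE$-mean. Its first term is odd in $x$, and has zero mean as well.

By \eqref{slow}, for $\gamma$ small enough the maximum of $a_jv_j^2$ is attained in $\{0,1,2\}$ for every $\xi$, and these three values are within a factor $e^{1/5}$ of one another. The last sum is therefore at least
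\[
\sum_ja_jv_j^2-2\max_ja_jv_j^2\ge(2e^{-1/5}-1)v_0^2\ge v_0^2/2 .
\]
Applying the Cauchy--Schwarz inequality to the third term, we obtain
\[
\frac{\sigma^2}2\,\bE\frac{v_0^2}Q\le2\sigma\Bigl(\bE\frac{v_0^2}Q\Bigr)^{1/2}
\Bigl(\sum_ja_je^{|j|/R}\,\bE w_0^2\Bigr)^{1/2}.
\]
Letting $\gamma\downarrow0$ gives $\sigma^2\,\bE(v_0^2/r_0^2)\le64\,\bE w_0^2$, and Lemma~\ref{drift} concludes the proof.
\end{proof}

\section{The main estimate}\label{core}

Both theorems will follow from the next proposition.

\begin{proposition}\label{key}
For every $H\ge1$ there exist $\eps_0>0$ and $R_0<\infty$ with the following property. If $\eps\le\eps_0$ and $R\ge R_0$, then for all $N,\delta,\kappa$ and $T\ge1/\eps$, at least one of the following inequalities fails:
\[
\text{(a)}\ \ \cI\le H\eps NT,\qquad
\text{(b)}\ \int\frac{v_0^2}{\rho_0^2}\,d\nu\le H,\qquad
\text{(c)}\ \ \nu\Bigl(r_0\le\frac{\rho_0}H\Bigr)\le\frac1{100}.
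\]
\end{proposition}

We assume (a)--(c) throughout this section and seek a contradiction. The positive constants $c,C,C_1,C_2$ depend on $H$ only, and $c,C$ may change from line to line.

Fix an integer $L\ge16$ and a time $t\ge1$, assume that $R\ge10L$, and put $J=\{j:|j|\le3L\}$. The symbol $o(1)$ stands for a quantity that tends to zero in probability as $\eps\to0$, with $H,L,t$ fixed, uniformly in the other parameters. Tightness is understood in the same uniform sense.

Let $\tau$ be uniform on $[0,T-t]$ and independent of everything else. We move the origin of time to $\tau$, and consider the processes on $[0,t]$. For small $\eps$ we have $T\ge2t$, so the expectation of a nonnegative process at any time $s\in[0,t]$ is at most twice its $\bE$-mean. The law of $(X(0),\Xi(0))$ is within $\eps t$ of $\nu$ in total variation. We write $\rho(s)=\rho_0(\Xi(s))$ and $q(s)=v_0(\Xi(s))/\rho(s)$.

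By \eqref{slow}, we have $v_0^2/\rho_0^2\ge\sum_kp_ke^{-2|k|/R}\xi_k^2/\rho_k^2$. Rotation invariance, (b) and \eqref{weights} then give $\int\xi_k^2/\rho_k^2\,d\nu\le81H$. Using \eqref{slow} once more,
\begin{equation}\label{moment}
\int\frac{\xi_j^2}{\rho_0^2}\,d\nu\le C\qquad\text{for }|j|\le R .
\end{equation}

\subsection{Growth over a short time interval}

Write $\Xi_j(s)=\Xi_j(0)-\int_0^sz_j\,ds'+e_j(s)$, where
\[
de_j=\beta\Xi_j\,ds+\sigma v_j(w_j\,ds+d\widetilde Z_j).
\]

\begin{lemma}\label{growth}
There is an event $\cE$ of probability at least $0.98-o(1)$ on which
\begin{gather*}
\sup_{s\le t}\rho(s)\le2e^{C_1t}\rho(0),\qquad
\max_{j\in J}\sup_{s\le t}|e_j(s)|=o(1)\rho(0),\\
S:=\max_{j\in J}\sup_{s\le t}|\Xi_j(s)|\le CLte^{C_1t}\rho(0).
\end{gather*}
\end{lemma}

\begin{proof}
Set $C_1=500\sqrt{2H}$. Let $\theta$ be the minimum of $t$ and of the first time at which $\rho(s)=2e^{C_1t}\rho(0)$. For $s\le\theta$ we have
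\[
v_j\le2e^{C_1t}e^{|j|/2R}q(s)\rho(0),\qquad\beta|\Xi_j|\le\eps v_j .
\]
Moreover $\EE q(s)^2\le2H$ and $\EE w_j(s)^2\le4H\eps$. The Cauchy--Schwarz and Doob inequalities give
\[
\EE\Bigl[\sup_{s\le\theta}|e_j(s)|/\rho(0)\Bigr]\le Cte^{C_1t}e^{|j|/2R}\sqrt\eps .
\]
By \eqref{weights}, it follows that $\sum_kp_k\sup_{s\le\theta}|e_k|=o(1)\rho(0)$.

Let $\bar x=(\sum_kp_kX_k^2)^{1/2}$. From \eqref{z} we get $\sum_kp_k|z_k|\le5\bar xv_0$, and hence
\[
\rho(s)\le(1+o(1))\rho(0)+\int_0^s5\bar xq\rho\,ds'\qquad(s\le\theta).
\]
Since $\EE\bar x^2=1$, Markov's inequality shows that $\int_0^t5\bar xq\,ds\le C_1t$ with probability at least $0.99$. Gronwall's lemma then gives $\theta=t$ with probability at least $0.99-o(1)$, which proves the first two bounds. Finally, by \eqref{moment},
\[
\EE\sum_{j\in J}\Bigl(\frac{|\Xi_j(0)|}{\rho(0)}+\int_0^t\frac{|z_j|}{\rho(s)}\,ds\Bigr)\le CLt ,
\]
and the bound on $S$ follows from Markov's inequality.
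\end{proof}

\subsection{The shear in a window}

Let $\chi:\ZZ_N\to\{-1,0,1\}$ be supported by $\{|j|\le2L\}$. We view $\chi$ as a diagonal matrix, write $[\chi,A]=\chi A-A\chi$, and set
\begin{align*}
h(s,x,\xi)&=\bigl\langle[\chi,A(x)]\,(x-(t-s)F(x)),\,\xi\bigr\rangle,\\
\alpha&=t\,\langle\chi F(X(0)),\Xi(0)\rangle-\int_0^th(s,X(s),\Xi(s))\,ds .
\end{align*}
The point of the next lemma is that the bound on $\alpha$ does not grow with $t$.

\begin{lemma}\label{shear}
We have $\PP\bigl(\cE\cap\{|\alpha|\le C_2L\rho(0)\}\bigr)\ge0.46-o(1)$.
\end{lemma}

\begin{proof}
Let $y=\langle\chi X,\Xi\rangle$ and $b=\langle\chi F(X),\Xi\rangle$. Along the noiseless equations $\dot x=F(x)$, $\dot\xi=-A(x)^\top\xi$, the identity \eqref{euler} gives
\[
\dot y=-b+\langle[\chi,A]x,\xi\rangle,\qquad\dot b=\langle[\chi,A]F,\xi\rangle .
\]
Thus the derivative of $y(s)-(t-s)b(s)$ is $h$.

We apply It\^o's formula to the same expression along the equations of Lemma~\ref{drift}. There is no second order term, since $y$ and $b$ are affine in each coordinate and the Brownian motions are independent. The additional terms are finitely many integrals of the forms
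\[
\int P\,\Xi_k\bigl(-\eps X_j\,ds+\sqrt{2\eps}\,(u_j\,ds+d\widetilde W_j)\bigr),\qquad\int P\,de_j,
\]
where $j,k\in J$ and $P$ is a polynomial in $s$ and $(X_i)_{i\in J}$.

The variables $\sup_s|X_i|$ are tight, by \eqref{sup} below, and so are $\int_0^t(u_j^2+w_j^2+q^2)\,ds$. On $\cE$, the finite variation parts of these integrals are therefore $o(1)\rho(0)$, and the quadratic variations are $o(1)\rho(0)^2$. Consequently
\[
\alpha=y(0)-y(t)+o(1)\rho(0)\qquad\text{on }\cE .
\]
By \eqref{moment}, we can choose $C_2$ so that $|y(s)|\le C_2L\rho(s)/3$ with probability at least $0.99$, for $s=0$ and for $s=t$. By Lemma~\ref{sym}, the pair $(\rho(0),\rho(t))$ is exchangeable, so $\rho(t)\le\rho(0)$ with probability at least $1/2$. The lemma follows by intersecting these events.
\end{proof}

The function $h$ only involves sites near the jumps of $\chi$. If $t$ is not too large, the integral of $h$ is then almost determined by the initial data near these jumps. This is the content of the next lemma, proven in Appendix~\ref{app}.

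\begin{lemma}\label{local}
There are an absolute constant $c_0>0$ and an integer $n_0=n_0(H)\ge4$ such that the following holds. Let $L=2^n$ with $n\ge n_0$, let $N\ge8L$ and $t=c_0L/\sqrt{\log L}$, and put
\[
\chi=\mathbf 1_{[0,L)}-\mathbf 1_{[L,2L)},\qquad E=[L/4,3L/4]\cup[5L/4,7L/4].
\]
Then there is a measurable function $\Phi(x,\xi)$, which does not depend on $(x_j)_{j\in E}$, such that
\[
\Bigl|\int_0^th(s,X(s),\Xi(s))\,ds-\Phi(X(0),\Xi(0))\Bigr|\le\rho(0)
\]
on $\cE$, outside an event of probability at most $0.01+o(1)$.
\end{lemma}

\subsection{Integration by parts; end of the proof}

Set $\zeta_j=\sgn(z_j)\,\eta_j$. Under $\nu$, this sequence is stationary on the ring, and $\|\zeta_j\|_2\le C$. Let $C_3=C_2+1$.

\begin{lemma}\label{ipp}
Let $E\subset\{|j|\le2L\}$ contain $m\ge1$ disjoint triples of consecutive sites, and let $|\chi|=1$ on $E$. Suppose that a measurable function $\Psi(x,\xi)$ satisfies
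\begin{equation}\label{Psi}
\partial_{x_j}\Psi=t\chi_jz_j\quad(j\in E),\qquad\nu(|\Psi|\le C_3L\rho_0)\ge0.4 .
\end{equation}
Then $\bigl\|\sum_{j\in E}\chi_j\zeta_j\bigr\|_2\ge c\,mt/L$.
\end{lemma}

\begin{proof}
The coefficient of $x_{i+1}$ in $z_{i-1}$ is $\xi_i$. By Lemma~\ref{score}-\emph{ii)}, we can choose $c$ so that $\nu(|z_{i-1}|<c|\xi_i|)\le1/300$ for all $i$. Hence $|z_{j-1}|+|z_j|+|z_{j+1}|\ge cr_j$ with probability at least $0.99$. By (c) and \eqref{slow}, we also have $r_j\ge\rho_0/(eH)$ with probability at least $0.99$ when $|j|\le R$.

By Markov's inequality, both bounds hold for at least half of the $m$ triples with probability at least $0.96$. Thus, on a set of $\nu$-measure at least $0.36$,
\[
\sum_{j\in E}|z_j|\ge cm\rho_0\qquad\text{and}\qquad|\Psi|\le C_3L\rho_0 .
\]
We apply Lemma~\ref{score}-\emph{i)} to
\[
g_j=\chi_j\sgn(z_j)\tanh\frac{\Psi}{C_3L\rho_0},\qquad j\in E .
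\]
Neither $z_j$ nor $\rho_0$ depends on $x_j$, and $\partial_{x_j}g_j$ is integrable by \eqref{moment}. Summing over $j$, we get
\[
\frac t{C_3L}\int\frac{\sum_{j\in E}|z_j|}{\rho_0}\,\tanh'\Bigl(\frac{\Psi}{C_3L\rho_0}\Bigr)d\nu
=\int\tanh\Bigl(\frac{\Psi}{C_3L\rho_0}\Bigr)\sum_{j\in E}\chi_j\zeta_j\,d\nu .
\]
The integrand on the left is nonnegative, and it is at least $cm$ on the set above. Since $|\tanh|\le1$, the lemma follows.
\end{proof}

We can now prove Proposition~\ref{key}. Let $n_1>n_0$ be an integer to be chosen, and put $N_1=8\cdot2^{n_1}$ and $R_0=10N_1$.

\medskip\noindent\emph{Long rings: $N\ge N_1$.}
For $n_0\le n\le n_1$, take $L,t,\chi,E,\Phi$ as in Lemma~\ref{local}, and set
\[
\Psi(x,\xi)=t\langle\chi F(x),\xi\rangle-\Phi(x,\xi).
\]
For $j\in E$, the function $\chi$ is constant on $[j-1,j+2]$, so $\partial_{x_j}\Psi=t\chi_jz_j$. By Lemmas~\ref{shear} and~\ref{local}, the second part of \eqref{Psi} holds at all these scales once $\eps$ is small enough in terms of $H$ and $n_1$. Writing $\varphi_n=\chi\mathbf 1_E$ and taking $m\ge L/8$ in Lemma~\ref{ipp}, we obtain
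\begin{equation}\label{scale}
\Bigl\|2^{-n}\sum_j\varphi_n(j)\zeta_j\Bigr\|_2^2\ge c\,\frac{t^2}{L^2}\ge\frac cn,\qquad n_0\le n\le n_1 .
\end{equation}
Let $\mu$ be the spectral measure of $(\zeta_j)$ on $(-\pi,\pi]$. Its mass is $\|\zeta_0\|_2^2\le C$, and the left hand side of \eqref{scale} equals $\int|2^{-n}\hat\varphi_n|^2d\mu$, where $\hat\varphi_n(\vartheta)=\sum_j\varphi_n(j)e^{\imath j\vartheta}$. The function $\varphi_n$ is the difference of the indicators of two intervals of equal length in $[0,2^{n+1})$. Hence $\hat\varphi_n(0)=0$ and
\[
2^{-n}|\hat\varphi_n(\vartheta)|\le C\min\bigl(2^n|\vartheta|,\,(2^n|\vartheta|)^{-1}\bigr).
\]
The squares of these bounds have a sum over $n$ that is bounded uniformly in $\vartheta$. Summing \eqref{scale} therefore gives
\[
\sum_{n=n_0}^{n_1}\frac1n\le C ,
\]
where $C$ depends on $H$ only. We fix $n_1=n_1(H)$ so that this inequality is false.

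\medskip\noindent\emph{Short rings: $N<N_1$.}
Take $L=N_1$, $\chi\equiv1$, $E=\ZZ_N$ and any $t\ge1$. Then $h=0$, and Lemma~\ref{shear} shows that $\Psi=t\langle F(x),\xi\rangle$ satisfies \eqref{Psi} for small $\eps$. Lemma~\ref{ipp} with $m=1$ gives $ct/N_1\le CN_1$, which is false for a suitable $t=t(H)$.

\medskip
Only finitely many pairs $(L,t)$ were used, and all of them are determined by $H$. Hence $\eps_0$ depends on $H$ only, and Proposition~\ref{key} is proven.

\section{Proofs of Theorems~\ref{main} and~\ref{finite} and of Corollary~\ref{cor}}\label{proofs}

\subsection{Proof of Theorem~\ref{main}}

Suppose that $\sum_i\lambda_i^+<K\eps N$, and take $\kappa=0$. The quantity $\frac12\log\det\Pi$ differs from $\sum_i\log^+s_i(U(T))$ by at most $N$. The exponents of $U$ are the numbers $-(\lambda_i+\eps+\beta)$, and they sum to zero by \eqref{sum}. Therefore
\[
\lim_{T\to\infty}\frac{\cI}T=\sum_i(\lambda_i+\eps+\beta)^+<(K+2)\eps N .
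\]
We fix $T\ge1/\eps$ such that $\cI\le(K+2)\eps NT$. Lemma~\ref{hardy} gives
\[
\int\frac{v_0^2}{r_0^2}\,d\nu\le H_0:=\frac{64(K+2)}{\delta^2}.
\]
Let us check the conditions of Proposition~\ref{key} with $H=144H_0$. Condition (a) is clear. Since $\rho_0\le v_0$, Markov's inequality gives $\nu(r_0\le\rho_0/H)\le H_0/H^2$, which implies (c).

For (b), observe that $\sum_kp_kr_k\le4\rho_0$. By \eqref{slow} and \eqref{weights},
\[
\frac{\rho_0}{v_0}\ge\frac14\sum_kp_ke^{-|k|/2R}\frac{r_k}{v_k}\ge\frac1{12}\sum_k\tilde p_k\frac{r_k}{v_k},
\]
where $\tilde p$ is the probability vector proportional to $p_ke^{-|k|/2R}$. The convexity of $a\mapsto a^{-2}$ and rotation invariance give $\int v_0^2/\rho_0^2\,d\nu\le144H_0$.

Since $H$ depends only on $K$ and $\delta$, this contradicts Proposition~\ref{key} when $\eps\le\eps_0(H)$ and $R\ge R_0(H)$. \qed

\subsection{Proof of Theorem~\ref{finite}}

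When $\delta=0$, the weights play no role in \eqref{lin}, and we take $R=\infty$. We also take $\kappa=1$ and $T=1/\eps$. Under the reversal used in Lemma~\ref{sym}, the matrix $U(s)^\top$ becomes $e^{\eps s}M(T-s,T)$. Hence $\Pi$ has the law of a matrix bounded above by $e^2(I+\cC)$. If $\EE\log\det(I+\cC)<KN$, we thus have
\[
\cI\le H_0N=H_0\eps NT,\qquad H_0=K+1 .
\]
Next, $\bE|\Xi|^2\le\EE\langle\Pi\,\Xi(0),\Xi(0)\rangle=N$. This gives $\int v_0^2\,d\nu\le1$ and $\int\rho_0\,d\nu\le2$. Since $\rho_0\ge1$, conditions (a) and (b) hold for every $H\ge H_0$.

Let $\varsigma_j(s)$ be the conditional variance of $\Xi_j(s)$ given $X$. As $\det U(s)=1$, Hadamard's inequality gives $\prod_j\varsigma_j(s)\ge1/\det\Pi$. By rotation invariance, $\bE\log\varsigma_0\ge-2H_0$ and $\bE\varsigma_0\le1$, so that $\bE\log^-\varsigma_0\le2H_0+1$.

On the event $\{r_0\le\rho_0/H\}$, either $\rho_0\ge H^{1/2}$, or $\varsigma_0\le H^{-1/2}$, or the standard Gaussian variable $\Xi_0/\sqrt{\varsigma_0}$ has modulus at most $H^{-1/4}$. Hence
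\[
\nu(r_0\le\rho_0/H)\le2H^{-1/2}+\frac{2(2H_0+1)}{\log H}+H^{-1/4}.
\]
Condition (c) follows for a large $H$ depending only on $K$. This contradicts Proposition~\ref{key} for $\eps\le\eps_0(H)$. \qed

\subsection{Proof of Corollary~\ref{cor}}

The bound on $\lambda_1$ is immediate. To count the positive exponents, fix $k$ coordinate vectors, and let $P(t)$ be the orthogonal projection onto the span of their images under $M(t)$. By It\^o's formula, the logarithm of the $k$-volume of these images has the drift
\[
\tr(PA)-k\eps+\frac{\sigma^2}2\sum_{j,l}p_{j-l}\bigl((1-P_{jj})P_{ll}-P_{jl}^2\bigr)
\le\sqrt k\,\|A\|_{\rm fro}-k(1-\delta^2)\eps .
\]
Its martingale part has bounded integrands. Since $\EE\|A(X)\|_{\rm fro}^2=4N$, the ergodic theorem and a maximum over the choices of coordinates give
\begin{equation}\label{upper}
\lambda_1+\dots+\lambda_k\le\sqrt k\,\EE\|A(X)\|_{\rm fro}-k(1-\delta^2)\eps\le2\sqrt{kN}.
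\end{equation}
Taking for $k$ the number of positive exponents yields $k\ge K^2\eps^2N/4$.

Finally, the interpolated partial sums form a concave function on $[0,N]$. This function is at least $K\eps N$ at $k$, and by \eqref{sum} it is at least $-2\eps N$ at $N$. Its largest zero is therefore at least $k+(N-k)K/(K+2)\ge KN/(K+2)$. \qed

\appendix

\section{Proof of Lemma~\ref{local}}\label{app}

We first bound the amplitudes. We apply It\^o's formula to $\exp(X_j^2/8)$ along the stationary solution of \eqref{additive}. The drift is integrable and the martingale integrand is square integrable, with absolute bounds. By Doob's inequality,
\begin{equation}\label{sup}
\PP\Bigl(\sup_{s\le t}|X_j(s)|>\ell\Bigr)\le Cte^{-\ell^2/8}\qquad(t\ge1,\ \ell>0).
\end{equation}
Take $\ell=5\sqrt{\log L}$. For large $L$ we have $1\le t\le L$, and the event
\[
\cE'=\Bigl\{\max_{j\in J}\sup_{s\le t}|X_j(s)|\le\ell\Bigr\}
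\]
has probability at least $1-CL^{-9/8}\ge0.99$. Note also that
\[
X_j(s)=X_j(0)+\int_0^sF_j(X)\,ds'+o(1),
\]
uniformly in $s\le t$ and $j\in J$.

Let $d(j)$ be the distance from $j$ to $\{0,L,2L\}$, and let $\Lambda=\{j:d(j)<L/4\}$. This set is disjoint from $E$. Let $\pi$ truncate each coordinate to $[-\ell,\ell]$. Given $(x,\xi)$, we define $(\hat x(s),\hat\xi(s))$ to be zero outside $\Lambda$, and to solve
\[
\frac{d\hat x_j}{ds}=F_j(\pi\hat x),\qquad
\frac{d\hat\xi_j}{ds}=-(A(\pi\hat x)^\top\hat\xi)_j,\qquad
(\hat x_j(0),\hat\xi_j(0))=(x_j,\xi_j)
\]
for $j\in\Lambda$. The first equation is globally Lipschitz and the second is linear. We set
\[
\Phi(x,\xi)=\int_0^th(s,\pi\hat x(s),\hat\xi(s))\,ds ,
\]
which depends only on the coordinates in $\Lambda$.

Now start this system from $(X(0),\Xi(0))$. With maxima taken over $\{j:d(j)<L/4+2\}\subset J$, define
\[
\Delta(s)=\max_je^{-d(j)}|X_j(s)-\hat x_j(s)|,\qquad
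\Delta'(s)=\max_je^{-d(j)}|\Xi_j(s)-\hat\xi_j(s)| .
\]
We work on $\cE\cap\cE'$. The sites outside $\Lambda$ contribute at most $\ell e^{-L/4}$ to $\Delta$ and at most $Se^{-L/4}$ to $\Delta'$. For the sites in $\Lambda$, we use that the interaction has range two, that $\pi$ is $1$-Lipschitz and fixes $(X_j)_{j\in J}$, and that
\[
A(X)^\top\Xi-A(\pi\hat x)^\top\hat\xi=A(X-\pi\hat x)^\top\Xi+A(\pi\hat x)^\top(\Xi-\hat\xi).
\]
Together with Lemma~\ref{growth}, this gives, for an absolute constant $C_0$,
\begin{align*}
\Delta(s)&\le\ell e^{-L/4}+o(1)+C_0\ell\int_0^s\Delta\,ds',\\
\Delta'(s)&\le Se^{-L/4}+o(1)\rho(0)+C_0\int_0^s(S\Delta+\ell\Delta')\,ds' .
\end{align*}
Choose $c_0=1/(500C_0)$, so that $C_0\ell t=L/100$. Gronwall's lemma yields
\[
\sup_{s\le t}\Delta\le\ell e^{-0.24L}+o(1),\qquad
\sup_{s\le t}\Delta'\le LSe^{-0.23L}+o(1)\rho(0).
\]
Recall that $S\le CLte^{C_1t}\rho(0)$, and that $t/L\to0$ as $L\to\infty$. For $L$ large in terms of $H$, we therefore have
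\[
S\sup_{s\le t}\Delta+\sup_{s\le t}\Delta'\le(e^{-L/5}+o(1))\rho(0).
\]
The function $h$ is a sum of a bounded number of monomials. Each of them is linear in $\xi$, has degree at most three in $x$, has a coefficient at most $Ct$ in modulus, and involves only sites with $d(j)\le4$. Hence
\[
\Bigl|\int_0^th(s,X,\Xi)\,ds-\Phi(X(0),\Xi(0))\Bigr|\le Ct^2\ell^3\,(e^{-L/5}+o(1))\,\rho(0).
\]
For $n_0(H)$ large enough, the right hand side is at most $\rho(0)$ outside an event of probability $o(1)$. \qed

\end{document}
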